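# Contraction rates for Gaussian priors by a single rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of van der Vaart and van Zanten (2008) says that one inequality for the concentration function of a Gaussian prior implies the entropy, remaining-mass and prior-mass conditions for posterior contraction. The known proof uses Borell's isoperimetric inequality, a packing bound in the reproducing kernel Hilbert space, and normal quantile estimates. We replace all three by a short nearest-neighbour argument, which uses only the independence of the sum and difference of two independent copies of a Gaussian vector. The entropy constant improves from $6C$ to $C+1$. The same independence also proves posterior contraction directly, without sieves or tests, in density estimation, regression and the white noise model.

## 1. The theorem and what is new

Let $W$ be a centred Gaussian Borel random element of a separable Banach space $(\mathbb B,\|\cdot\|)$. We recall the definition of its reproducing kernel Hilbert space $\mathbb H$. For $b^*\in\mathbb B^*$, let $Sb^*=\mathrm E[W\,b^*(W)]$, so that
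$$c^*(Sb^*)=\mathrm E[c^*(W)\,b^*(W)]\qquad(c^*\in\mathbb B^*).$$
Then $\mathbb H$ is the completion of $S\mathbb B^*$ under the norm $\|Sb^*\|_{\mathbb H}^2=\mathrm E\,b^*(W)^2$. It is continuously embedded in $\mathbb B$. For $w_0\in\mathbb B$ and $\varepsilon>0$, put
$$\beta(\varepsilon)=\Pr(\|W\|<\varepsilon),\qquad 
\phi_{w_0}(\varepsilon)=\inf_{h\in\mathbb H:\ \|h-w_0\|<\varepsilon}\|h\|_{\mathbb H}^2-\log\beta(\varepsilon).$$
Write $N(r,B)$ for the least number of balls of radius $r$ needed to cover $B$.

**Theorem 1.** *Suppose that $\phi_{w_0}(\varepsilon)\le n\varepsilon^2$. For every $C>0$ there is a Borel set $B\subset\mathbb B$ such that*
$$\log N(3\varepsilon,B)\le (C+1)n\varepsilon^2,\tag{1}$$
$$\Pr(W\notin B)\le e^{-Cn\varepsilon^2},\tag{2}$$
$$\Pr(\|W-w_0\|<2\varepsilon)\ge e^{-n\varepsilon^2}.\tag{3}$$

Theorem 2.1 of van der Vaart and van Zanten [1] is this statement with $6C$ in place of $C+1$. It also assumes that $C>1$, that $e^{-Cn\varepsilon^2}<1/2$, and that $w_0$ lies in the closure of $\mathbb H$. So Theorem 1 contains it at full strength.

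### Previous proofs

The simplest earlier proof I know is the original one, which is also the textbook proof [2, Chapter 11]. Inequality (3) comes from the classical bound for shifted balls [3]. The difficulty lies in (1) and (2). One takes $B=\varepsilon\mathbb B_1+M\mathbb H_1$, where $\mathbb B_1$ and $\mathbb H_1$ are the unit balls, and proceeds in three steps.

1. Bound $\Pr(W\notin B)$ by Borell's Gaussian isoperimetric inequality [4].
2. Bound the entropy of $M\mathbb H_1$ by the packing argument of Kuelbs and Li [5], which uses the Cameron–Martin formula.
3. Choose $M$ and combine the bounds using estimates for normal quantiles.

A Gaussian concentration inequality can stand in for isoperimetry, but it too requires a separate proof, and the packing step remains.

Related covering questions arise in quantization [6, 7] and in the study of $mm$-entropy [8]. Dereich and Lifshits [7] use random centres, as we do, but they analyse them by isoperimetry and shifts. Mourtada [9] recently characterized small ball probabilities up to universal constants, replacing the isoperimetric step of [5] by an argument with local Gaussian widths. Contraction without sieves is known for *fractional* posteriors, in which the likelihood is raised to a power less than one [10, 11].

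### What is new

- **Section 2** proves Theorem 1 without any of the three steps above. The proof of (1) and (2) does not involve $\mathbb H$ at all. The new ingredient is Lemma 2. The proof of (3) is classical and is given in full.
- **Section 3** bounds the numerator of the ordinary posterior by the square of the numerator of a fractional posterior. This gives the contraction theorems of [1] for density estimation, white noise and regression without even using (1) and (2). In [1], these also require the general testing theory of [12, 13].

Section 4 treats unknown noise variance and classification. Thus all four statistical theorems of [1], Theorems 3.1–3.4, are proved here as well. A reader interested only in Theorem 1 can stop after Section 2.

The rotation is the one used in Fernique's integrability theorem [14], and choosing centres at random is Shannon's random coding idea. To my knowledge, the arguments of Lemma 2 and Proposition 4(a) are new. Our set $B$ is not explicit, so applications that need the particular set $\varepsilon\mathbb B_1+M\mathbb H_1$, rather than the statement of the theorem, still need the original argument.

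## 2. Proof of Theorem 1

A Borel law on a separable Banach space is determined by the laws of the continuous linear functionals. Applied in $\mathbb B\times\mathbb B$, this gives the rotation property.

> **(R)** If $Z$ is an independent copy of $W$, then $W+Z$ and $W-Z$ are independent copies of $\sqrt2\,W$.

Indeed, $b^*(W+Z)+c^*(W-Z)$ is centred normal with variance $2\mathrm E\,b^*(W)^2+2\mathrm E\,c^*(W)^2$.

**Lemma 2.** *For every integer $m\ge1$ there is a union $B$ of $m$ open balls of radius $3\varepsilon$ such that*
$$\beta(\varepsilon)\,\Pr(W\notin B)\le\frac1{m+1}.$$

*Proof.* Take $W,Z,V_1,\dots,V_m$ independent, with $Z$ distributed as $W$ and each $V_i$ as $\sqrt2\,W$. Put $U=W+Z$ and $V_0=W-Z$. By (R), the points $U,V_0,V_1,\dots,V_m$ are i.i.d.

Suppose that $\|Z\|<\varepsilon$ and that $\|W-V_i\|\ge3\varepsilon$ for all $i\ge1$. Then
$$\|U-V_0\|<2\varepsilon<\|U-V_i\|\qquad(1\le i\le m),$$
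so $V_0$ is the unique nearest point to $U$ among $V_0,\dots,V_m$. By symmetry, this has probability at most $1/(m+1)$. Since $Z$ is independent of $(W,V_1,\dots,V_m)$,
$$\beta(\varepsilon)\,\Pr\Big(\min_{1\le i\le m}\|W-V_i\|\ge3\varepsilon\Big)\le\frac1{m+1}.$$
By Fubini's theorem, this inequality holds for some fixed values of $V_1,\dots,V_m$. Take these as the centres. ∎

**Lemma 3** (classical; see [3]). *We have $\Pr(\|W-w_0\|<2\varepsilon)\ge e^{-\phi_{w_0}(\varepsilon)}$.*

*Proof.* Let $h=Sb^*$, $\xi=b^*(W)$ and $s^2=\mathrm E\xi^2=\|h\|_{\mathbb H}^2$. For every $c^*\in\mathbb B^*$, the formula for the normal moment generating function gives
$$\mathrm E\big[e^{c^*(W)}e^{\xi-s^2/2}\big]=e^{c^*(h)+\mathrm E c^*(W)^2/2}=\mathrm E\,e^{c^*(W+h)}.$$
So weighting by $e^{\xi-s^2/2}$ turns the law of $W$ into that of $W+h$. Using the symmetry of $W$ twice,
$$\Pr(\|W-h\|<\varepsilon)=\Pr(\|W+h\|<\varepsilon)
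=e^{-s^2/2}\,\mathrm E\big[\cosh\xi\,;\ \|W\|<\varepsilon\big]\ge e^{-\|h\|_{\mathbb H}^2}\beta(\varepsilon).$$
If $\|h-w_0\|<\varepsilon$, the left side is at most $\Pr(\|W-w_0\|<2\varepsilon)$. This constraint defines an open subset of $\mathbb H$, and $S\mathbb B^*$ is dense in $\mathbb H$. Taking the supremum over such $h\in S\mathbb B^*$ therefore gives the claim. ∎

*Proof of Theorem 1.* The hypothesis gives $\beta(\varepsilon)\ge e^{-n\varepsilon^2}$. Lemma 2 with $m=\lfloor e^{(C+1)n\varepsilon^2}\rfloor$ gives (1) and (2). Lemma 3 gives (3). ∎

## 3. Posterior contraction without sieves or tests

### Conventions

Let $\Pi$ be the law of $W$. From now on $\varepsilon=\varepsilon_n$ satisfies
$$\phi_{w_0}(\varepsilon)\le T:=n\varepsilon^2.$$

In the statistical theorems of [1], $W$ is tight in $\ell^\infty(\mathcal X)$ or in an $L_2$ space, and $w_0$ lies in its support. We take $\mathbb B$ to be the closed linear span of the support, which is separable. Likelihoods are taken jointly measurable in the parameter and the data, as Bayes' formula requires.

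We assume that $W$ is not almost surely zero; otherwise the posterior of $w$ is the point mass at $w_0=0$. Some $b^*(W)$ then has a bounded density, so $e^{-T}\le\beta(\varepsilon)\le c\varepsilon$ for a constant $c$. Hence
$$n=T/\varepsilon^2\le c^2e^{3T},\qquad\text{and in particular }T\to\infty.\tag{4}$$

Suppose the full data have positive densities $q_w$, $w\in\mathbb B$, under the model. Let $q>0$ be their true density and $\mathrm E_0$ the corresponding expectation. For a Borel set $F\subset\mathbb B$, put
$$I(F)=\int_F\frac{q_w}{q}\,d\Pi(w),\qquad\text{so that}\quad \Pi(F\mid\text{data})=\frac{I(F)}{I(\mathbb B)}.$$
Let $\lambda$ be $\Pi$ conditioned on $\{\|w-w_0\|<2\varepsilon\}$. By Lemma 3,
$$I(\mathbb B)\ge e^{-T}\int\frac{q_w}{q}\,d\lambda(w).\tag{5}$$
Finally, let $F^\varepsilon$ be the open $\varepsilon$-neighbourhood of $F$ in $\mathbb B$, and put
$$\rho(F)=\sup_{u\in F^\varepsilon}\int\sqrt{q_u\,q}.$$

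**Proposition 4.** *Suppose that for some $\kappa\ge0$ and all $w,z\in\mathbb B$,*
$$q_w^2\le e^{\kappa n\|z\|^2}\,q_{w+z}\,q_{w-z}\quad\text{almost everywhere.}\tag{6}$$

*(a) We have $\mathrm E_0\sqrt{I(F)}\le e^{(2+\kappa)T/4}\rho(F)$.*

*(b) If $q=q_{w_0}$, then $\big(\mathrm E_0\Pi(F\mid\mathrm{data})\big)^3\le e^{(2+9\kappa/2)T}\rho(F)^2$.*

*Proof.* (a) Put $g(u)=1_{F^\varepsilon}(u)\sqrt{q_u/q}$, and let $Z$ be an independent copy of $W$. By (6),
$$1\{\|Z\|<\varepsilon\}\,1_F(W)\,\frac{q_W}{q}\le e^{\kappa T/2}\,g(W+Z)\,g(W-Z).$$
Integrate over $W$ and $Z$ with the data fixed. By (R), for almost all data,
$$\beta(\varepsilon)\,I(F)\le e^{\kappa T/2}\big(\mathrm E\,g(\sqrt2\,W)\big)^2.$$
Take square roots, apply $\mathrm E_0$, and use $\mathrm E_0\,g(u)\le\rho(F)$ and $\beta(\varepsilon)\ge e^{-T}$.

(b) If $\|w-w_0\|<2\varepsilon$, then (6) gives $q_{w_0}^2/q_w\le e^{4\kappa T}q_{2w_0-w}$, and hence $\mathrm E_0[q/q_w]\le e^{4\kappa T}$. By (5) and Jensen's inequality,
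$$\mathrm E_0\frac1{I(\mathbb B)}\le e^T\int \mathrm E_0\frac q{q_w}\,d\lambda(w)\le e^{(1+4\kappa)T}.\tag{7}$$
A probability is at most its cube root, so Hölder's inequality gives
$$\big(\mathrm E_0\Pi(F\mid\text{data})\big)^3\le\Big(\mathrm E_0\sqrt{I(F)}\Big)^2\ \mathrm E_0\frac1{I(\mathbb B)}.\tag{8}$$
Now insert (a) and (7). ∎

### Density estimation ([1], Theorem 3.1)

Here $\|\cdot\|$ is the uniform norm and $p_w=e^w/\int e^w\,d\nu$. The data are $n$ independent draws from $p_{w_0}$. By the arithmetic–geometric mean inequality,
$$\frac{p_w}{\sqrt{p_{w+z}\,p_{w-z}}}=\Big(\int e^zp_w\,d\nu\int e^{-z}p_w\,d\nu\Big)^{1/2}\le\int\cosh(z)\,p_w\,d\nu\le e^{\|z\|^2/2}.$$
So (6) holds with $\kappa=1$.

Taking $w=(u+v)/2$ and $z=(u-v)/2$ in the same inequality gives $\int\sqrt{p_up_v}\,d\nu\ge e^{-\|u-v\|^2/8}$. The Hellinger distance, defined by $d_H^2(p,p')=2-2\int\sqrt{pp'}$, therefore satisfies $d_H(p_u,p_v)\le\|u-v\|/2$.

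Let $F=\{w:d_H(p_w,p_{w_0})>4\varepsilon\}$. Every $u\in F^\varepsilon$ has $d_H(p_u,p_{w_0})>7\varepsilon/2$. Since
$$\int\sqrt{q_uq}=\big(1-\tfrac12d_H^2(p_u,p_{w_0})\big)^n,$$
we get $\rho(F)^2\le e^{-49T/4}$. As $13/2-49/4<-3$, Proposition 4(b) yields
$$\mathrm E_0\,\Pi\big(d_H(p_w,p_{w_0})>4\varepsilon_n\mid\text{data}\big)\le e^{-n\varepsilon_n^2}.$$
This holds for every $n$, and the right side tends to zero by (4).

### White noise ([1], Theorem 3.4)

Here $\|\cdot\|$ is the $L_2[0,1]$ norm. We observe $X_t=\int_0^tw_0(s)\,ds$ plus $n^{-1/2}$ times a standard Brownian motion. Relative to pure noise, the likelihood is
$$q_w=\exp\Big(n\int w\,dX-\frac n2\|w\|^2\Big).$$
So (6) holds with equality and $\kappa=1$. Integrating the square root of this equality gives $\int\sqrt{q_uq_v}=e^{-n\|u-v\|^2/8}$. For $F=\{\|w-w_0\|>8\varepsilon\}$ we again have $\rho(F)^2\le e^{-49T/4}$. Hence
$$\mathrm E_0\,\Pi\big(\|w-w_0\|_2>8\varepsilon_n\mid\text{data}\big)\le e^{-n\varepsilon_n^2}\to0.$$

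### Regression with known variance ([1], Theorem 3.3)

Here $Y_i=w_0(x_i)+e_i$ for $1\le i\le n$, with fixed $x_i$ and independent $N(0,\sigma_0^2)$ errors. The norm $\|\cdot\|$ is the uniform norm, and $\|w\|_n^2=n^{-1}\sum_iw(x_i)^2\le\|w\|^2$. The normal likelihood $q_{w,\sigma}$ satisfies
$$q_{w,\sigma}^2=e^{n\|z\|_n^2/\sigma^2}\,q_{w+z,\sigma}\,q_{w-z,\sigma}.\tag{9}$$
So (6) holds with $\kappa=\sigma_0^{-2}$. As in the white noise model, the set $F=\{\|w-w_0\|_n>M\varepsilon\}$ has $\rho(F)^2\le e^{-(M-1)^2T/(4\sigma_0^2)}$ for $M\ge1$. For a sufficiently large constant $M$, Proposition 4(b) gives $\mathrm E_0\Pi(F\mid\text{data})\le e^{-T}\to0$.

## 4. The two remaining cases

### Regression with unknown variance ([1], Theorem 3.3)

As in [1], give $\sigma$ an independent prior on an interval $[a,b]\subset(0,\infty)$ containing $\sigma_0$, with a density bounded away from zero. We show that for a sufficiently large constant $M$,
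$$\mathrm E_0\,\Pi\big(\|w-w_0\|_n+|\sigma-\sigma_0|>M\varepsilon_n\mid\text{data}\big)\to0.\tag{10}$$
Write this posterior probability as $J/D$, with likelihoods divided by $q=q_{w_0,\sigma_0}$ as before. Below, $n$ is large, $M\ge2$, and the constants in $O(\cdot)$ do not depend on $M$.

*Numerator.* Round $\sigma$ up to the next point $s$ of the grid $\{be^{-j/n}:j=0,1,\dots\}\cap[a,b]$. This grid has $O(n)$ points. We have $s-\sigma\le b/n\le\varepsilon$ and
$$q_{w,\sigma}\le(s/\sigma)^nq_{w,s}\le e\,q_{w,s}.$$
Therefore
$$J\le e\sum_s\int_{F_s}\frac{q_{w,s}}q\,d\Pi(w),\qquad F_s=\{w:\|w-w_0\|_n+|s-\sigma_0|>(M-1)\varepsilon\}.$$
For $u\in F_s^\varepsilon$, a normal integral gives
$$\int\sqrt{q_{u,s}\,q}=\Big(1-\frac{(s-\sigma_0)^2}{s^2+\sigma_0^2}\Big)^{n/2}\exp\Big(-\frac{n\|u-w_0\|_n^2}{4(s^2+\sigma_0^2)}\Big)\le e^{-(M-2)^2T/(16b^2)}.$$
By (9), Proposition 4(a) applies to each $s$ with $\kappa=a^{-2}$. Using subadditivity of the square root and (4),
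$$\mathrm E_0\sqrt J\le e^{O(T)-(M-2)^2T/(16b^2)}.$$

*Denominator.* By Lemma 3 and (4), the set $\{\|w-w_0\|<2\varepsilon,\ |\sigma-\sigma_0|\le1/n\}$ has prior mass at least $e^{-O(T)}$. On this set,
$$\mathrm E_0\frac q{q_{w,\sigma}}=\Big(\frac{\sigma^2}{\sigma_0\sqrt{2\sigma^2-\sigma_0^2}}\Big)^n\exp\Big(\frac{n\|w-w_0\|_n^2}{2\sigma^2-\sigma_0^2}\Big)\le e^{O(T)},$$
because the first factor is $(1+O(1/n))^n$. Jensen's inequality, as in (7), gives $\mathrm E_0D^{-1}\le e^{O(T)}$. Inequality (8), applied to $J/D$, now proves (10).

### Classification ([1], Theorem 3.2)

Let $\Psi:\mathbb R\to(0,1)$ be differentiable with $|\Psi'|\le\ell$. Put
$$f_w=\Psi\circ w,\qquad p_w(x,y)=f_w(x)^y(1-f_w(x))^{1-y}.$$
The $p_w$ are densities relative to the product of the covariate law $G$ and counting measure on $\{0,1\}$. The data $(X_i,Y_i)$ are $n$ independent draws from $p_{w_0}$. Assume one of the following:

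- (i) $\|\cdot\|$ is the $L_2(G)$ norm and $\Psi'/(\Psi(1-\Psi))$ is bounded;
- (ii) $\|\cdot\|$ is the uniform norm and $w_0$ is bounded.

Let $d$ be the $L_2$ distance between densities, and let $F=\{w:d(p_w,p_{w_0})>M\varepsilon\}$. We show that $\mathrm E_0\Pi(F\mid\text{data})\to0$ for a sufficiently large constant $M$. A general link need not satisfy (6), so we use Theorem 1 together with Walker's martingale argument [15].

We have $d(p_v,p_w)\le\sqrt2\,\ell\|v-w\|$. Since the densities are at most $1$, we also have $d\le2d_H$ and $d\le\sqrt2$. By the last bound, we may take $M\ge2$ and assume $\varepsilon\le1$.

*Denominator.* There is a constant $K$ such that, whenever $\|w-w_0\|<2\varepsilon$, we have $|\Psi'|/(\Psi(1-\Psi))\le K$ between $w(x)$ and $w_0(x)$. In case (ii) this holds because these values lie in a fixed compact interval.

By the mean value theorem, both $|\log(p_w/p_{w_0})|$ and $|\operatorname{logit}f_w-\operatorname{logit}f_{w_0}|$ are at most $K|w-w_0|$. Bounding the Kullback–Leibler divergence by its symmetrization gives
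$$\mathrm E_0\log\frac{p_{w_0}}{p_w}(X_1,Y_1)\le\int(f_w-f_{w_0})(\operatorname{logit}f_w-\operatorname{logit}f_{w_0})\,dG\le4K\ell\varepsilon^2.$$
So the i.i.d. variables
$$\eta_i=\int\log\frac{p_{w_0}}{p_w}(X_i,Y_i)\,d\lambda(w)$$
have mean at most $4K\ell\varepsilon^2$ and second moment at most $4K^2\varepsilon^2$. By (5) and Jensen's inequality, $\log I(\mathbb B)\ge-T-\sum_i\eta_i$. With $L=2+4K\ell$, Chebyshev's inequality shows that $I(\mathbb B)\ge e^{-LT}$ except on an event of probability at most $4K^2/T$.

*Numerator.* Take $B$ from Theorem 1 with $C=L+2$, and let $M>9\ell$. Let $Q$ be one of the at most $e^{(C+1)T}$ balls of radius $3\varepsilon$ covering $B$, and suppose that $\Pi(Q\cap F)>0$. Fix $v\in Q\cap F$. Every mixture $\bar p$ of the densities $p_w$, $w\in Q$, satisfies $d(\bar p,p_v)\le9\ell\varepsilon$. Hence $d_H(\bar p,p_{w_0})\ge(M-9\ell)\varepsilon/2$.

Put
$$R_k=\int_Q\prod_{i\le k}\frac{p_w}{p_{w_0}}(X_i,Y_i)\,d\Pi(w).$$
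Then $R_k/R_{k-1}=(\bar p/p_{w_0})(X_k,Y_k)$ for such a mixture $\bar p$, determined by the first $k-1$ observations. Therefore
$$\mathrm E_0\big[\sqrt{R_k/R_{k-1}}\ \big|\ (X_i,Y_i)_{i<k}\big]=1-\tfrac12d_H^2(\bar p,p_{w_0})\le e^{-(M-9\ell)^2\varepsilon^2/8}.$$
Since $R_0\le1$ and $R_n=I(Q)$, we get $\mathrm E_0\sqrt{I(Q)}\le e^{-(M-9\ell)^2T/8}$. Also $\mathrm E_0I(B^c)=\Pi(B^c)\le e^{-CT}$. For a sufficiently large constant $M$, it follows that
$$\mathrm E_0\sqrt{I(F)}\le e^{-CT/2}+e^{(C+1)T-(M-9\ell)^2T/8}\le2e^{-CT/2}.$$

A probability is at most its square root, so the two estimates give
$$\mathrm E_0\Pi(F\mid\text{data})\le\frac{4K^2}T+e^{LT/2}\,\mathrm E_0\sqrt{I(F)}\le\frac{4K^2}T+2e^{-T}\to0.\qquad∎$$
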